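\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\bs}{\backslash}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\jac}{\mathbf{r}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Wh}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\title[Modular representations with a symplectic period]
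{On modular representations of $GL_{2n}$ distinguished by the symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Offen and Sayag proved that products of even Speh representations of $p$-adic $GL_{2n}$ have a symplectic period. We find the exact form of their theorem for coefficients of any characteristic $\ell\ne p$. A Speh representation has a period if and only if it is even and the digits of its number of segments satisfy an explicit condition, and every product of such representations has a period. For $\ell=2$, and for $\ell>2n$ dividing $q-1$, we classify all irreducible representations with a symplectic period.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$. Put $G_N=GL_N(F)$, $G=G_{2n}$ and
$$
 H=H_{2n}=\{g\in G : {}^tgJg=J\},\qquad
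 J=\begin{pmatrix}&w_n\\-w_n&\end{pmatrix},
$$
where $w_n$ has ones on the anti-diagonal and zeros elsewhere. Representations are smooth, with coefficients in a field $R$. We take either $R=\overline{\mathbb F}_\ell$ for a prime $\ell\neq p$, or $R=\cc$, in which case we put $\ell=0$.

\begin{definition}
A \emph{symplectic period} on a representation $\pi$ of $G$ is a non-zero element of $\Hom_H(\pi,R)$. We call $\pi$ \emph{distinguished} if it has one.
\end{definition}

For $R=\cc$, Heumos and Rallis \cite{HR} proved that the period of an irreducible representation is unique up to a scalar, and constructed it on the Speh representations $U(\delta,2)$. The main theorem of Offen and Sayag \cite{OS1} provides a period on all products of twists of the representations $U(\delta,2m)$. With \cite{OS2,OS3} this determines the distinguished unitary dual. Beyond the unitary dual, Mitra \cite{Mi} treated $GL_4$ and $GL_6$. Mitra, Offen and Sayag \cite{MOS} treated ladder representations, and showed that the Zelevinsky segments of a distinguished representation have even length. See \cite{Sh} for recent work on the hypotheses made in \cite{MOS}.

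All of this concerns complex coefficients. Distinction modulo $\ell$ has been studied for other subgroups: in \cite{SV} for $GL_{N-1}$, and in \cite{KMS} for Galois pairs and cuspidal representations, including the case $\ell=2$.

Here we remove the hypothesis $R=\cc$ from the theorem of Offen and Sayag, with no restriction on $\ell\neq p$. The literal analogue of their theorem is false, and we determine exactly which Speh representations violate it. In characteristic two we go further and decide distinction for every irreducible representation.

\section{Main Results}

We first recall the classification of Zelevinsky \cite{Ze}, in the modular form due to Vign\'eras and to M\'{\i}nguez and S\'echerre \cite{MS1}. Fix a square root of $q$ in $R$. Write $\nu=|\det|$, and write $\times$ and $\jac_{(N_1,N_2)}$ for normalized parabolic induction and restriction.

The \emph{line} of an irreducible cuspidal representation $\rho$ of $G_r$ is the set of classes $\rho\nu^i$, $i\in\mathbb Z$, and $r$ is its \emph{degree}. Let $e(\rho)$ be the cardinality of the line if that exceeds $1$, and let $e(\rho)=\ell$ otherwise. Thus $e(\rho)=\infty$ when $\ell=0$. A segment $\Delta=[i,j]_\rho$, of length $j-i+1$, determines an irreducible subrepresentation $Z(\Delta)$ of $\rho\nu^i\times\cdots\times\rho\nu^j$. For a multisegment $\mm=\Delta_1+\cdots+\Delta_t$ put
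$$
 I(\mm)=Z(\Delta_1)\times\cdots\times Z(\Delta_t).
$$
Let $k_j=k_j(\mm)$ be the sum of the degrees of the cuspidal representations underlying those $\Delta_i$ that have length at least $j$. The iterated Bernstein--Zelevinsky derivative of $I(\mm)$ of orders $k_1,k_2,\dots$ is one-dimensional, and $Z(\mm)$ is the unique composition factor on which it is non-zero.

Every irreducible representation is some $Z(\mm)$. We call it \emph{even} if all segments of $\mm$ have even length. This does not depend on the choice of $\mm$, by (Z3) below.

For $a,b\ge1$ the \emph{Speh representation} $U_\rho(a,b)$ is
$$
 U_\rho(a,b)=Z\big([0,a-1]_\rho+[1,a]_\rho+\cdots+[b-1,a+b-2]_\rho\big).
$$
Over $\cc$ these are the twists of the representations $U(\delta,a)$, where $\delta$ is the square integrable representation attached to a segment of length $b$ \cite{Ta}. If $\ell>0$, put $e_0=e(\rho)$ and $e_1=e_2=\cdots=\ell$, and define the \emph{digits} $b_i$ of $b$ by
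$$
 b=b_0+e_0(b_1+\ell b_2+\ell^2b_3+\cdots),\qquad 0\le b_i<e_i.
$$
If $\ell=0$ there is a single digit $b_0=b$, and $e_0=\infty$.

\begin{theorem}\label{speh}
The representation $U_\rho(a,b)$ is distinguished if and only if $a$ is even and every digit $b_i$ satisfies at least one of the conditions
\begin{equation}\label{digits}
 b_i\le1,\qquad a+b_i\le e_i,\qquad b_i\equiv e_i\pmod 2.
\end{equation}
Every product of distinguished Speh representations is distinguished.
\end{theorem}

For $\ell=0$ the second condition always holds, and we recover \cite[Theorem 1 and Proposition 2]{OS1}. For odd $\ell$ the conditions are a real restriction. Take for $\rho$ the trivial character of $F^\times$. If $q$ has order $e\ge3$ modulo $\ell$, then $U_\rho(2,e-1)$ is not distinguished, so the existence theorem of Heumos and Rallis already fails. If $q\equiv1\pmod\ell$, then $U_\rho(2,b)$ is distinguished exactly when no digit of $b$ in base $\ell$ equals $\ell-1$.

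The second theorem concerns arbitrary irreducible representations.

\begin{theorem}\label{all}
Let $\pi$ be an irreducible representation of $G$.
\begin{enumerate}
\item We have $\dim\Hom_H(\pi,R)\le1$. If $\pi$ is distinguished, then it is even.
\item If $\ell=2$, then $\pi$ is distinguished if and only if it is even.
\item The same equivalence holds if $\ell>2n$ and $q\equiv1\pmod\ell$.
\end{enumerate}
\end{theorem}

The bound in (3) cannot be relaxed to $\ell\ge2n-1$, by Remark \ref{sharp}. For the remaining odd $\ell$ we do not obtain a classification of all irreducible distinguished representations. Theorem \ref{speh} shows that such a classification must involve $\ell$ itself, and not only the order of $q$ modulo $\ell$.

The automorphic and analytic arguments of \cite{OS1} are not available modulo $\ell$, and our proofs are local and algebraic. In \S\ref{sder} we deduce Theorem \ref{all}(1) from the transitivity of $H$ on non-zero vectors. The orbit analysis there is in the spirit of the proof in \cite{HR} that generic representations have no period. In \S\ref{stwo} we obtain the period for $\ell=2$ as a square root of the Gelfand--Kazhdan form. In \S\ref{sblocks} we treat Speh representations with one digit, using the modular branching rules for Hecke algebras. In \S\ref{sind} we show that periods can be induced, by the homological method of Blanc and Delorme \cite{BD}, and finish the proofs.

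\section{Derivatives and the symplectic period}\label{sder}

We refer to \cite{BZ}, and to \cite[III.1]{Vi} for $\ell>0$, for the derivatives $V^{(k)}$, their exactness and the Leibniz rule. The \emph{order} of a non-zero representation $V$ is the largest $k$ with $V^{(k)}\ne0$. Orders add in products, and $Z(\mm)$ has order $k_1(\mm)$. We use the following facts from \cite[\S\S5--9]{MS1}. In them $\rho$ is cuspidal of degree $r$, and $e=e(\rho)$.

\begin{itemize}
\item[(Z1)] The non-zero Jacquet modules of $Z([i,j]_\rho)$ along maximal standard parabolic subgroups are the $Z([i,h]_\rho)\boxtimes Z([h+1,j]_\rho)$. Its only non-zero derivative of positive order is the $r$-th, which is $Z([i,j-1]_\rho)$.
\item[(Z2)] Every irreducible representation is $Z(\mm)$ for some $\mm$ whose support is its cuspidal support. We have $Z(\mm)^\vee=Z(\mm^\vee)$. If no line meets the cuspidal supports of both $Z(\mm_1)$ and $Z(\mm_2)$, then $Z(\mm_1)\times Z(\mm_2)=Z(\mm_1+\mm_2)$.
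\item[(Z3)] A product of $d$ members of the line of $\rho$ has no cuspidal subquotient if $1<d<e$. If $\ell>0$, the generic composition factor $\rho'$ of $\rho\times\rho\nu\times\cdots\times\rho\nu^{e-1}$ is cuspidal, and $\rho'\nu\simeq\rho'$. Two multisegments give the same representation exactly when they are connected by replacements of the form $[i,j]_{\rho'}\leftrightarrow\sum_{h=0}^{e-1}[i+h,j+h]_\rho$.
\end{itemize}

Put $g^\iota={}^tg^{-1}$. Then
\begin{equation}\label{gk}
 \pi^\iota\simeq\pi^\vee\qquad\text{for irreducible }\pi.
\end{equation}
In characteristic zero this is the theorem of Gelfand and Kazhdan \cite{GK}. It follows for $\ell>0$ because reduction modulo $\ell$ is surjective on Grothendieck groups \cite[\S9]{MS1} and commutes with both operations.

Let $\mathcal O$ be the ring of integers of $F$ and $\varpi$ a uniformizer. Let $\psi:F\to R^\times$ be a character that is trivial on $\mathcal O$ but not on $\varpi^{-1}\mathcal O$. Let $P\subset G_N$ be the mirabolic subgroup, with last row $(0,\dots,0,1)$. Let $Q_k\subset P$ consist of the matrices $\left(\begin{smallmatrix}g&*\\0&u\end{smallmatrix}\right)$ with $g\in G_{N-k}$ and $u$ upper unitriangular, and let $\psi_k$ be its character $\psi(\sum_i u_{i,i+1})$. If $V$ has order $k\geq1$, the bottom piece of its Bernstein--Zelevinsky filtration is the non-zero $P$-submodule
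\begin{equation}\label{bottom}
 \ind_{Q_k}^P(\tau\otimes\psi_k)\subset V,
\end{equation}
where $\tau$ is an unramified twist of $V^{(k)}$.

Let $\mm^-$ (resp.\ ${}^-\mm$) be obtained from $\mm$ by deleting the right (resp.\ left) end of each segment. Over $\cc$ the next lemma is \cite[Theorem 8.1]{Ze}. We need it for all $\ell$, and so include a proof. Compare \cite{MM}, which treats Kirillov models of generic representations.

\begin{lemma}\label{highest}
If $\pi=Z(\mm)$ is a representation of $G_N$ of order $k$, then $\pi^{(k)}=Z(\mm^-)$.
\end{lemma}

\begin{proof}
By (Z1) we may assume $k\ge2$. By definition, $Z(\mm^-)$ occurs exactly once in $\pi^{(k)}$. So it suffices to show that all composition factors of $\pi^{(k)}$ are isomorphic.

Put $L=G_{N-1}\subset P$. As an $L$-module, a $P$-submodule $V\subset\pi$ has a filtration with quotients $\nu^{1/2}V^{(j)}\times\Gamma_{j-1}$ for $1\le j\le k$, where $\Gamma_{j-1}$ is the Gelfand--Graev representation of $G_{j-1}$. In this proof put $\tau=\nu^{1/2}\pi^{(k)}$, and let $\pr:\pi\to\tau$ be the canonical projection. Let $\Wh$ be the space of smooth Whittaker functions on $G_{k-1}$ that vanish where $|\det|$ is large enough. By the usual support property of Whittaker functions, $v\mapsto(g\mapsto\pr(gv))$ is an $L$-map $\pi\to\tau\times\Wh$.

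Let $\sigma$ be an irreducible representation of $G_{N-k}$, and let $\tau_\sigma$ be the largest subrepresentation of $\tau$ all of whose composition factors are $\sigma$. Say that an $L$-module has \emph{type $\sigma$} if it has a finite filtration in which each quotient is parabolically induced from a representation $A\boxtimes B$ of $G_{N-j}\times G_{j-1}$, where $1\le j\le k$, the factor $A$ has finite length, and all composition factors of $A$ are $\sigma$ if $j=k$.

\smallskip
{\bf Claim:} If $V\subset\pi$ is an $L$-submodule of type $\sigma$, then $\pr(V)\subset\tau_\sigma$.
\smallskip

We show that $\Hom_L(V,(\tau/\tau_\sigma)\times\Wh)=0$. By the geometric lemma, $\jac_{(N-k,k-1)}(V)$ has a finite filtration with quotients of two kinds. Those of the first kind are the $A\boxtimes B$ with $j=k$, and for these $\Hom(A,\tau/\tau_\sigma)=0$. Those of the second kind, as representations of $G_{k-1}$, are parabolically induced from a representation $C$ of $G_d\times G_{k-1-d}$ with $d\ge1$. The action of $G_d$ on $C$ comes from a Jacquet module of some $A$. Hence the central element $t=\varpi 1_d$ of $G_d$ satisfies a non-zero polynomial equation on $C$. By Frobenius reciprocity it remains to prove that $\Hom_{G_{k-1}}(\Ind C,\Wh)=0$.

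Let $\Gamma$ be the Gelfand--Graev representation of $G_{k-1}$ for $\psi^{-1}$, so that $\Wh\subset\Gamma^\vee$. A map $\Ind C\to\Wh$ gives a map $\phi:\Gamma\to\Ind(C^\vee)$. It is determined by the invariant pairing $\langle c,\bar\gamma\rangle=\langle c,\phi(\gamma)(1)\rangle$ between $C$ and the Jacquet module $\jac(\Gamma)$. Grade $\Gamma$ by the valuation of the determinant on the support. This grading passes to $\jac(\Gamma)$, and $t$ shifts it by a non-zero amount.

Fix $c\in C$ and an open pro-$p$ subgroup $K'$ fixing it. By second adjointness \cite{Da}, the functor $X\mapsto\jac(X)^{K'}$ is representable. Let $K\subset G_{k-1}$ be an open pro-$p$ subgroup fixing a lift of the universal element. Then the image of $\Gamma^K$ in $\jac(\Gamma)$ contains $\jac(\Gamma)^{K'}$. On $\Gamma^K$, the form $\gamma\mapsto\langle c,\phi(\gamma)(1)\rangle$ is the pairing with one fixed vector of $\Ind C$, hence with one fixed function in $\Wh$. So $\langle c,\cdot\rangle$ vanishes in all sufficiently negative degrees. If it were non-zero, the forms $\langle t^ic,\cdot\rangle$ would have distinct lowest degrees and would be linearly independent. This contradicts the polynomial equation for $t$, and the claim follows.

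The unipotent radical of $P$ acts through a character under $\pr$. So the claim shows that $\pr$ maps the $P$-span of $V$ into $\tau_\sigma$. By the filtration above, this span again has type $\sigma$. The representation $\pi^\iota$ also has order $k$, by \eqref{gk} and (Z2). Applying the same argument to $\pi^\iota$ and $\sigma^\iota$, we see that the ${}^tP$-span of $V$ has type $\sigma$.

Now take $\sigma\subset\tau$. Start from $\sigma\times\Gamma_{k-1}\subset\pi$ and form the two spans alternately. The union of the resulting modules is $\pi$, because $P$ and ${}^tP$ generate $G_N$. Hence $\tau=\tau_\sigma$.
\end{proof}

Let ${}^{(k)}V$ be the left derivative, obtained from the usual one by the involution $g\mapsto w_Ng^\iota w_N$. By \eqref{gk} and (Z2), the highest left derivative of $Z(\mm)$ has order $k_1(\mm)$ and equals $Z({}^-\mm)$.

\begin{lemma}\label{descent}
Let $V$ be a representation of $G$ of finite length and order $k\ge1$. There is a linear map
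$$
 \Hom_H(V,R)\longrightarrow\Hom_{H_{2n-2k}}\big({}^{(k)}(V^{(k)}),R\big)
$$
such that every form in its kernel vanishes on a non-zero subrepresentation of $V$. The target is understood to be zero if $k>n$.
\end{lemma}

\begin{proof}
Let $V_0$ be the $P$-submodule \eqref{bottom}. Since $H$ is transitive on non-zero row vectors, $G=HP$. So an $H$-invariant form that vanishes on $V_0$ vanishes on the $G$-span of $V_0$. It remains to identify $\Hom_{H\cap P}(V_0,R)$ with the target.

Read the last $k$ rows of a matrix from the bottom. This identifies $\mathcal Y=Q_k\bs P$ with the set of independent families $(x_1,\dots,x_k)$ of row vectors, where $x_1=(0,\dots,0,1)$ and each $x_j$ is taken modulo the span of its predecessors. The space $V_0$ consists of the compactly supported sections of an equivariant sheaf on $\mathcal Y$. Let $\mathcal Y_j$ be the closed subset on which $x_1,\dots,x_j$ span an isotropic subspace. Then $\mathcal Y_1=\mathcal Y$.

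Let $j<k$. By Witt's theorem, $H\cap P$ is transitive on the isotropic families $(x_1,\dots,x_j)$. So the space of sections on $\mathcal Y_j\smallsetminus\mathcal Y_{j+1}$ is compactly induced from the space of sections on the fibre over one such family. The stabilizer of that family contains the group of transformations
$$
 y\longmapsto y+\sum_{s,t\le j}c_{st}\langle y,x_s\rangle x_t,\qquad c_{st}=c_{ts}\in F.
$$
This group fixes every point of the fibre. It acts on the stalk at a point by the character $\psi(\sum_sc_{sj}\langle x_{j+1},x_s\rangle)$, which is non-trivial because the point is not in $\mathcal Y_{j+1}$. A partition of the support shows that the sections on the fibre have no coinvariants under this group. Thus every invariant form on $V_0$ factors through restriction to $\mathcal Y_k$.

If $k>n$ then $\mathcal Y_k$ is empty. Otherwise it is a single orbit, with stabilizer $S=H\cap Q_k$. Both $S$ and $H\cap P$ are unimodular, so
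$$
 \Hom_{H\cap P}(V_0,R)=\Hom_S(\tau\otimes\psi_k,R).
$$
The image of $S$ in $G_{2n-k}$ consists of all matrices $\left(\begin{smallmatrix}u&*\\0&h\end{smallmatrix}\right)$ with $u\in G_k$ upper unitriangular and $h\in H_{2n-2k}$. On $S$, the character $\psi_k$ is a non-degenerate character of $u$. This gives the required identification.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}(1)]
We argue by induction on $n$, the case $n=0$ being trivial. Let $\pi=Z(\mm)$ be distinguished of order $k$. The map in Lemma \ref{descent} is injective, so ${}^{(k)}Z(\mm^-)\ne0$. Hence $\mm$ has no segment of length one, and
$$
 \Hom_H(Z(\mm),R)\hookrightarrow\Hom_{H_{2n-2k}}(Z({}^-\mm^-),R).
$$
Both assertions now follow from the induction hypothesis.
\end{proof}

\begin{lemma}\label{top}
Let $V\ne0$ be a subrepresentation of finite length of $C^\infty(H\bs G)$. Then $V$ has an even composition factor of the same order as $V$.
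\end{lemma}

\begin{proof}
Let $k$ be the order of $V$. Evaluation at the identity kills no non-zero subrepresentation of $V$. By Lemma \ref{descent} and exactness, ${}^{(k)}(Z(\mm)^{(k)})$ is distinguished for some composition factor $Z(\mm)$ of $V$. This factor has order $k$. As above, $\mm$ has no segment of length one and $Z({}^-\mm^-)$ is even.
\end{proof}

\section{Symplectic period in characteristic two}\label{stwo}

In this section $\ell=2$. Put $g^*=J^{-1}\,{}^tg\,J$, so that $H=\{g:g^*g=1\}$. Let $\pi$ be an irreducible representation of $G$. By \eqref{gk} it carries a non-degenerate bilinear form $B$, unique up to a scalar, such that
$$
 B(gv,w)=B(v,g^*w),\qquad g\in G.
$$
The transpose of $B$ has the same property, so it equals $cB$ with $c^2=1$. Hence $B$ is symmetric.

In characteristic two the diagonal of a symmetric form is additive. This classical remark is much used for finite groups, see \cite{Mu}. It shows that
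\begin{equation}\label{root}
 l(v)=\sqrt{B(v,v)}
\end{equation}
is an $H$-invariant \emph{linear} form on $\pi$. Theorem \ref{all}(2) therefore follows from part (1) and the next proposition.

\begin{proposition}
If $\pi$ is even, then the form \eqref{root} is non-zero.
\end{proposition}

\begin{proof}
We use the germ expansion of Henniart and Vign\'eras \cite[Theorems 1.3 and 1.6]{HV}, which extends results of Howe and of M{\oe}glin and Waldspurger. For a partition $\mu$ of $2n$, let $P_\mu$ be the standard parabolic subgroup of type $\mu$. There are integers $c_\pi(\mu)$ such that, on some open pro-$p$ subgroup,
\begin{equation}\label{germ}
 \pi=\sum_\mu c_\pi(\mu)\,C^\infty(P_\mu\bs G)
\end{equation}
as virtual representations. Further, suppose that $\kappa$ is maximal for dominance among the Jordan types of the degenerate Whittaker models of $\pi$, that is, among the rearranged sequences of orders, with sum $2n$, of its non-zero iterated derivatives. Then the transposed partition $\kappa^t$ is minimal in the support of $c_\pi$, and $c_\pi(\kappa^t)$ is the dimension of the corresponding derivative.

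Write $\pi=Z(\mm)$ and $\kappa=(k_1,k_2,\dots)$. By the Leibniz rule, each derivative of $I(\mm)$ shortens each segment by at most one. So any $h$ orders in a non-zero iterated derivative have sum at most $k_1+\cdots+k_h$. Thus $\kappa$ is maximal, and $c_\pi(\kappa^t)=1$.

Since $\pi$ is even, $k_{2i-1}=k_{2i}$ for all $i$. Let $Y_0$ be the nilpotent Jordan matrix with blocks of sizes $k_1,k_3,\dots$, and put $Y=\diag(Y_0,w_n{}^tY_0w_n)$. Then $Y$ is a Jordan matrix of type $\kappa$, and $Y^*=Y$. For $j\geq 1$ consider Howe's character \cite{Ho}
$$
 \xi(1+\varpi^jX)=\psi(\varpi^{-j}\tr YX)
$$
of the pro-$p$ group $K_j=1+\varpi^jM_{2n}(\mathcal O)$. It satisfies $\xi(g^*)=\xi(g)$.

By Mackey's formula, the multiplicity of $\xi$ in $C^\infty(P_\mu\bs G)$ is the number of flags $(\Lambda_i)$ of type $\mu$, of direct summands of $(\mathcal O/\varpi^j)^{2n}$, with $Y\Lambda_i\subset\Lambda_{i-1}$. In such a flag $\Lambda_i\subset\ker Y^i$, and $\ker Y^i$ is free of rank $\kappa^t_1+\cdots+\kappa^t_i$. So the multiplicity is zero unless $\kappa^t$ dominates $\mu$, and it is one if $\mu=\kappa^t$. By \eqref{germ}, for large $j$ the $\xi$-eigenspace of $\pi$ is a line $Rv$.

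The projection onto this line is the average of $\xi(g)^{-1}\pi(g)$ over $K_j$. It is self-adjoint for $B$, because $\xi(g^*)=\xi(g)$. Hence $B$ is non-degenerate on $Rv$, and $l(v)\ne0$.
\end{proof}

\section{Symplectic period on the building blocks}\label{sblocks}

From now on $\ell$ is arbitrary. We begin with the standard orbit filtration, as in \cite[\S\S3--5]{MOS}.

Let $\pi_i$ be a representation of $G_{n_i}$, where $n_1+n_2=2n$. The $H$-orbit of an $n_1$-dimensional subspace of $F^{2n}$ is determined by the dimension $s$ of its radical. The stabilizer is $L_s\ltimes N_s$, where
$$
 L_s=G_s\times H_{n_1-s}\times H_{n_2-s}.
$$
The unipotent group $N_s$ maps onto the product of the unipotent radicals of type $(s,n_1-s)$ in $G_{n_1}$ and of type $(n_2-s,s)$ in $G_{n_2}$. So $\pi_1\times\pi_2$ has an $H$-stable filtration with one quotient $\Pi_s$ for each orbit. The smallest $s$ gives a subspace and the largest gives a quotient. Shapiro's lemma and the exactness of $N_s$-coinvariants give, in the smooth categories,
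\begin{equation}\label{orbit}
 \Ext^i_H(\Pi_s,R)\simeq
 \Ext^i_{L_s}\big(\jac_{(s,n_1-s)}\pi_1\boxtimes\jac_{(n_2-s,s)}\pi_2,\ \chi_s\big).
\end{equation}
Here $g\in G_s$ acts as $g$ in the first block and as $g^\iota$ in the last, and $\chi_s$ is an unramified character of $G_s$.

If $s=n_1$, then $\chi_s=\nu$. Indeed, the modulus of the stabilizer is then $\nu^{2n-s+1}$, while the normalizations of the induction and of the Jacquet module contribute $\nu^n$ and $\nu^{n-s}$.

Fix a cuspidal representation $\rho$ of degree $r$, and put $e=e(\rho)$. Take $\pi_1=\rho\nu^c$. The orbits with $0<s<r$ carry no invariant form, by cuspidality. The orbit with $s=0$ carries none, by Theorem \ref{all}(1). Using \eqref{gk} we obtain, for $r\le n$,
\begin{equation}\label{closed}
 \Hom_H(\rho\nu^c\times\pi_2,R)\simeq
 \Hom_{H_{2n-2r}\times G_r}\big(\jac_{(2n-2r,r)}\pi_2,\ 1\boxtimes\rho\nu^{c-1}\big).
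\end{equation}

\subsection*{Passage to Hecke algebras}
By a \emph{$\rho$-representation} we mean a subquotient of a product of members of the line of $\rho$. Its order is a multiple of $r$. By (Z2), (Z3) and the geometric lemma, an irreducible $\rho$-representation of order less than $er$ is $Z(\mm)$ with $\mm$ on the line of $\rho$, and its cuspidal support lies on that line. Its \emph{shape} is the partition formed by the lengths of the segments of $\mm$. Its order is $r$ times the number of rows of its shape.

M\'{\i}nguez and S\'echerre attach to $\rho$ an element $u\in R^\times$ of quantum characteristic $e$, and a functor $\MM$ from representations of $G_{dr}$ to modules over the affine Hecke algebra $\widehat\He_d$ with parameter $u$ and generators $T_i,X_i^{\pm1}$. See \cite[\S4]{MS2}, \cite[\S\S4, 7]{MS1} and \cite[\S3]{MS3}. The functor, and its analogue for Levi subgroups, have the following properties.
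\begin{itemize}
\item It is exact on $\rho$-representations. It takes parabolic induction to coinduction, and Jacquet modules to restrictions.
\item It gives a bijection from the irreducible representations whose cuspidal support consists of unramified twists of $\rho$ to the simple modules.
\item It takes $Z([i,j]_\rho)$ to the character $T_h\mapsto u$, $X_h\mapsto u^{i+h-1}$.
\end{itemize}

Let $\He_d\subset\widehat\He_d$ be the finite Hecke algebra, with Specht modules $S^\lambda$ and simple modules $D^\lambda$ for $e$-regular $\lambda$. The \emph{rows} of $D^\lambda$ are those of $\lambda$. There is a homomorphism $\widehat\He_d\to\He_d$ that is the identity on $\He_d$ and sends $X_1$ to $1$. Let $\pi_\lambda$ be the irreducible representation corresponding to the pull-back of $D^\lambda$ under it.

Write $\tau>\kappa$ if $\tau^t$ precedes $\kappa^t$ lexicographically. This order refines dominance, and $\tau>\kappa$ implies that $\tau$ has at most as many rows as $\kappa$.

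\begin{lemma}\label{shape}
Let $\sigma$ be an irreducible $\rho$-representation of order less than $er$ and of shape $\kappa$. As an $\He_d$-module, $\MM(\sigma)$ contains $D^\kappa$ once, and its other composition factors $D^\tau$ satisfy $\tau>\kappa$. If $\lambda$ has fewer than $e$ rows, then
$$
 \pi_\lambda=Z(\mm_\lambda),\qquad \mm_\lambda=\sum_t\,[1-t,\lambda_t-t]_\rho .
$$
\end{lemma}

\begin{proof}
Write $\sigma=Z(\mm)$. The $\He_d$-module $\MM(I(\mm))$ is the permutation module of type $\kappa$. It contains $D^\kappa$ once, and its other factors $D^\tau$ have $\tau>\kappa$. By the definition of $Z(\mm)$, the other composition factors of $I(\mm)$ have shapes greater than $\kappa$. The first assertion follows by descending induction on $\kappa$.

Murphy's cell module for $\lambda$ has $D^\lambda$ as a composition factor. It is generated by a vector on which the $T_h$ in the row subalgebra act by $u$, and on which the Jucys--Murphy elements act through the contents of the row-reading tableau \cite[Ch.~3]{Ma}. Its pull-back is therefore a quotient of the module induced from the characters attached to the segments of $\mm_\lambda$. That induced module has the same composition factors as $\MM(I(\mm_\lambda))$. So $\pi_\lambda$ occurs in $I(\mm_\lambda)$, and by the first assertion it is $Z(\mm_\lambda)$.
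\end{proof}

In particular, for $b<e$ the representation $U_\rho(a,b)$ is a twist of $\pi_{(a^b)}$. Twisting does not affect distinction.

\subsection*{Branching}
The node $A$ in row $t$ and column $s$ has content $c(A)=s-t$. It is a \emph{$j$-node} if $c(A)\equiv j\pmod e$. List the addable and removable $j$-nodes of $\mu$ from top to bottom, and repeatedly cancel an addable node that is immediately followed by a removable one. The surviving removable nodes are \emph{normal}. The surviving addable nodes are \emph{conormal}, and $\varphi_j(\mu)$ is their number.

Restriction and induction split according to blocks, as $\Res D^\mu=\bigoplus_j\EE_jD^\mu$ and $\Ind D^\mu=\bigoplus_j\FF_jD^\mu$. We use the branching rules of Kleshchev and Brundan in the following form; see \cite[Ch.~11]{Kl}, \cite{Br} and \cite[Proposition 5.20]{CR}.
\begin{itemize}
\item[(B1)] If $\mu$ has no normal $j$-node, then $\EE_jD^\mu=0$. Otherwise $\EE_jD^\mu$ contains $D^{\mu-A}$, where $A$ is the lowest normal $j$-node, with equality if $A$ is the only one.
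\item[(B2)] If $\varphi_j(\mu)=0$, then $\FF_jD^\mu=0$. Otherwise $\FF_jD^\mu$ has simple head and socle $D^{\mu+A}$, where $A$ is the highest conormal $j$-node. This factor occurs $\varphi_j(\mu)$ times, and every other factor $D^\tau$ has $\varphi_j(\tau)<\varphi_j(\mu)-1$.
\item[(B3)] In the Grothendieck group, $(\EE_i\FF_j-\FF_j\EE_i)[D^\mu]$ is a multiple of $[D^\mu]$, and $\FF_j[S^\mu]=\sum[S^{\mu+A}]$, summed over the addable $j$-nodes. If all hook lengths of $\mu$ are less than $e$, then $S^\mu=D^\mu$.
\end{itemize}

For $1\le b<e$, let $\Al_b$ be the set of partitions $\mu$ with at most $b$ rows and $\mu_1-\mu_b\le e-b$. These label the completely splittable modules of Wenzl and Kleshchev. For $\mu\in\Al_b$, the addable and removable nodes in the first $b$ rows have distinct contents in the interval $[\mu_b-b,\mu_1]$. So they are pairwise incongruent modulo $e$, with one exception: if $\mu_1-\mu_b=e-b$, the addable node in the first row cancels the removable node in row $b$, when there is one. By (B1),
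\begin{equation}\label{res}
 \Res D^\mu=\bigoplus_{A:\ \mu-A\in\Al_b}D^{\mu-A}.
\end{equation}

\begin{lemma}\label{jacquet}
Let $\mu\in\Al_b$ be a partition of $d\ge1$. Then
$$
 \jac_{((d-1)r,r)}\pi_\mu\simeq\bigoplus_{A:\ \mu-A\in\Al_b}\pi_{\mu-A}\boxtimes\rho\nu^{c(A)} .
$$
For each such $A$, the representation $\pi_\mu$ is a quotient of $\rho\nu^{c(A)}\times\pi_{\mu-A}$.
\end{lemma}

\begin{proof}
By (Z1) and the geometric lemma, the first component of any composition factor of the Jacquet module has order at most $br<er$. So $\MM$ kills none of these factors. Since $X_d$ acts on the summand $D^{\mu-A}$ of \eqref{res} by $u^{c(A)}$, the composition factors are as stated.

The exact contravariant functor $V\mapsto(V^\iota)^\vee$ fixes irreducible representations, by \eqref{gk}. It commutes with Jacquet functors \cite[II.3.8]{Vi} and reverses the order of products. The Jacquet module is thus self-dual and multiplicity free, hence semisimple. Frobenius reciprocity embeds $\pi_\mu$ in $\pi_{\mu-A}\times\rho\nu^{c(A)}$, and dualizing gives the last assertion.
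\end{proof}

\begin{lemma}\label{hecke}
Let $2\le b\le e-2$, and let $\mu\in\Al_b$ have exactly $b$ rows. Let $W$ be a non-zero quotient of $\FF_jD^\mu$ whose composition factors have at most $b$ rows. Then the head of $W$ is $D^{\mu+A}$ for a $j$-node $A$ in the first $b$ rows, and the composition factors of its radical have fewer than $b$ rows. Moreover, $W$ is simple unless $\mu_1=e-b$ and $A$ is in the first row.
\end{lemma}

\begin{proof}
There is at most one addable $j$-node in the first $b$ rows. If $\varphi_j(\mu)=1$, then $\FF_jD^\mu$ is simple and we are done. Otherwise $j\equiv-b$, and the conormal $j$-nodes are $(b+1,1)$ and a node $A$ in the first $b$ rows. By (B2), $D^{\mu+A}$ occurs in $\FF_jD^\mu$ only as the head and as the socle, and any other factor $D^\tau$ has $\varphi_j(\tau)=0$. Such a $\tau$ does not have exactly $b$ rows, for then $(b+1,1)$ would be conormal for it.

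The representation $\rho\times\pi_\mu$ has order $(b+1)r<er$. So $\Ind D^\mu$ has a factor with $b+1$ rows, by Lemma \ref{shape}. This factor lies in $\FF_jD^\mu$, since the other summands are zero or simple with $b$ rows. Hence $W$ is a proper quotient of $\FF_jD^\mu$, and the socle maps to zero in it. This proves the first assertion. The second follows from the next claim, since for $\mu_1=e-b$ the addable node in the first row is a $(-b)$-node.

\smallskip
{\bf Claim:} Let $\mu\in\Al_b$ have $b$ rows, and let $j$ be arbitrary. If $\FF_jD^\mu$ has a factor $D^\tau$ with fewer than $b$ rows, then $\mu_1=e-b$ and $j\equiv-b$.
\smallskip

Suppose first that $\mu_1\le e-b$. Then $D^\mu=S^\mu$, and by (B3) some $\mu+A'$, with $A'$ an addable $j$-node, has a hook of length at least $e$. This forces $\mu_1=e-b$, with $A'$ in row $1$ or in row $b+1$. In both cases $j\equiv-b$.

We exclude $\mu_1>e-b$ by induction on $|\mu|$. By (B1), $\Res D^\tau$ has a factor with fewer than $b$ rows. By (B3) and \eqref{res}, this factor occurs in $\FF_jD^{\mu'}$ for some $\mu'\in\Al_b$ obtained from $\mu$ by removing a node. The partition $\mu'$ still has $b$ rows, since otherwise $\mu'_1-\mu'_b=\mu_1>e-b$. By induction, $\mu'_1=e-b$ and $j\equiv-b$. Thus $\mu_1=e-b+1$ and $\mu_2\le e-b$. The only addable $j$-node of $\mu$ is then $(b+1,1)$. So $\FF_jD^\mu$ is simple with $b+1$ rows, a contradiction.
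\end{proof}

We can now decide distinction for a family that contains the Speh representations with one digit.

\begin{proposition}\label{blocks}
Let $1\le b<e$, and let $\lambda\in\Al_b$ have exactly $b$ rows, all of even length. Then $\pi_\lambda$ is distinguished if and only if $b=1$, or $\lambda_1+b\le e$, or $b\equiv e\pmod2$.
\end{proposition}

\begin{proof}
Let $\mu$ and $\lambda^-$ be partitions obtained from $\lambda$ by removing one and two nodes, respectively, from the end of the same row. Let $c$ be the content of the node $\lambda\smallsetminus\mu$, and suppose that $\mu\in\Al_b$. By Lemma \ref{jacquet}, $\pi_\lambda$ is a quotient of
$$
 \Pi=\rho\nu^c\times\pi_\mu .
$$
Among the partitions obtained from $\mu$ by removing a node, only $\lambda^-$ has even rows, and the removed node has content $c-1$. So \eqref{closed}, Lemma \ref{jacquet} and Theorem \ref{all}(1) give
\begin{equation}\label{step}
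 \Pi\text{ is distinguished}\iff\lambda^-\in\Al_b\text{ and }\pi_{\lambda^-}\text{ is distinguished}.
\end{equation}

\emph{Necessity.} Suppose that $b\ge2$, that $e-b$ is odd and that $\lambda_1>e-b$. Remove the nodes from the last row. Since $\lambda_1-\lambda_b$ is even, it is less than $e-b$, so $\mu\in\Al_b$. If $\pi_\lambda$ is distinguished, then by \eqref{step} so is $\pi_{\lambda^-}$, and $\lambda^-\in\Al_b$. Moreover $\lambda^-_b\ge\lambda_1-(e-b)>0$, so $\lambda^-$ satisfies the same assumptions as $\lambda$. This gives an infinite descent, which is impossible.

\emph{Sufficiency.} We use induction on $|\lambda|$, the representation $\pi_\emptyset$ of $G_0$ being distinguished. If $b\ge2$, the hypothesis implies $e-b\ge2$. Remove the nodes from the last row of length $\lambda_1$. Then $\mu$ and $\lambda^-$ lie in $\Al_b$, and $\mu$ has $b$ rows. The partition $\lambda^-$ either has $b$ rows or equals $(2^{b-1})$. In both cases it is empty or satisfies the hypothesis. By \eqref{step}, $\Pi$ has a non-zero quotient $V$ that embeds in $C^\infty(H\bs G)$.

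The order of $\Pi$ is $(b+1)r$, and its highest derivative $\pi_\mu^{(br)}$ has order at most $br$. So $\Pi$ has no even composition factor of order $(b+1)r$. By Lemma \ref{top}, $V$ has order at most $br$.

If $b=1$, an irreducible subrepresentation of $V$ is distinguished and has order $r$. It is attached to a single segment on the line of $\rho$, so it is a twist of $\pi_\lambda$, and we are done.

Let $b\ge2$. Let $V'$ be the largest quotient of $\Pi$ of order at most $br$. Both $V$ and $\pi_\lambda$ are quotients of $V'$. Regard $\MM(V')$ as a module over the finite Hecke algebra. It is a quotient of $\Ind D^\mu$, so it equals $\bigoplus_jW_j$, where $W_j$ is a quotient of $\FF_jD^\mu$. By Lemma \ref{shape}, Lemma \ref{hecke} applies to each non-zero $W_j$. The exceptional case of that lemma does not occur for $j\equiv c$, since it would give $\lambda_1=e-b+1$, which our hypothesis excludes. Hence $W_c=D^\lambda$.

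The only partition $\mu+A$ with even rows is $\lambda$. By Lemmas \ref{shape} and \ref{hecke}, $\pi_\lambda$ is therefore the only even composition factor of $V'$ of order $br$, and it occurs once.

The head of $\MM(V)$ has a factor with $b$ rows, so $V$ has order $br$. By Lemma \ref{top}, $\pi_\lambda$ occurs in $V$. Hence the surjection $V'\to\pi_\lambda$ factors through $V$. Let $V_1$ be the kernel of $V\to\pi_\lambda$. It has no even factor of order $br$. By Lemma \ref{top} again, it is zero or has order less than $br$.

Thus $D^\lambda$ is the only factor of $\MM(V)$ with $b$ rows. Each non-zero $W_j$ has a simple head with $b$ rows, so $\MM(V)$ is a quotient of $W_c=D^\lambda$. Hence $\MM(V_1)=0$, and $V_1=0$ by Lemma \ref{shape}. So $\pi_\lambda=V$ is distinguished.
\end{proof}

\begin{remark}\label{sharp}
Let $\ell$ be odd, let $q\equiv1\pmod\ell$, and let $\rho$ be the trivial character of $F^\times$. By Proposition \ref{blocks}, the even representation $\pi_{(\ell-1,2)}$ of $G_{\ell+1}$ is not distinguished.
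\end{remark}

\section{Induction of the symplectic period}\label{sind}

\begin{proposition}\label{induction}
If $\pi_1$ and $\pi_2$ are distinguished representations of finite length, then $\pi_1\times\pi_2$ is distinguished.
\end{proposition}

\begin{proof}
For $m\ge1$ let $R_m=R[z]/(z-1)^m$, and let $g\in G_{n_1}$ act on $R_m$ by $z^{\val\det g}$. The representation $\Pi=(\pi_1\otimes R_m)\times\pi_2$ has a filtration with $m$ quotients isomorphic to $\pi_1\times\pi_2$. So it is enough to find a period on $\Pi$ for one value of $m$.

We apply \eqref{orbit} to $\Pi$. For the open orbit it gives
$$
 \Hom_H(\Pi_0,R)=\Hom_{H_{n_1}\times H_{n_2}}(\pi_1\boxtimes\pi_2,R)\otimes\Hom_R(R_m,R).
$$
This space contains a form $l_0$ with $(z-1)^{m-1}l_0\ne0$.

Let $s>0$, and let $t=\varpi1_s$, a central element of $L_s$. The representation $\jac_{(s,n_1-s)}\pi_1\boxtimes\jac_{(n_2-s,s)}\pi_2$ has finite length over a Levi subgroup of $G$ in which $t$ is central. So it is killed by $f(t)$ for some non-zero polynomial $f$, which does not depend on $m$. After tensoring with $R_m$, it is killed by $f(tz^{-s})$. A central element acts in the same way on an $\Ext$ group through either argument. Hence the non-zero Laurent polynomial $f(\chi_s(t)z^{-s})$ kills $\Ext^1_H(\Pi_s,R)$.

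It follows that $\Ext^1_H(\Pi/\Pi_0,R)$ is killed by $(z-1)^h$ for some $h$ independent of $m$. For $m>h$, the non-zero form $(z-1)^hl_0$ therefore extends to an $H$-invariant form on $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{speh}]
The assertion on products follows from Proposition \ref{induction}. By Theorem \ref{all}(1) we may assume that $a$ is even. We use induction on $b$, for all $\rho$ at once. If $b<e=e(\rho)$, the result is Proposition \ref{blocks} for $\lambda=(a^b)$.

Otherwise write $b=b_0+eb'$, and let $\rho'$ be as in (Z3). Then $e(\rho')=\ell$, and the digits of $b'$ relative to $\rho'$ are $b_1,b_2,\dots$. Put $\pi_1=U_\rho(a,b_0)$, read as the trivial representation of $G_0$ if $b_0=0$, and put $\pi_2=U_{\rho'}(a,b')$. The cuspidal support of $\pi_1$ lies on the line of $\rho$, while that of $\pi_2$ consists of representations of degree divisible by $er$. By (Z2) and (Z3),
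$$
 U_\rho(a,b)=\pi_1\times\pi_2 .
$$
By the induction hypothesis, it suffices to show that this product is distinguished if and only if both factors are. One implication is Proposition \ref{induction}.

For the other, suppose that an orbit with $s>0$ carries an invariant form. By \eqref{orbit} and \eqref{gk}, some irreducible representation $\sigma$ of $G_s$ then occurs, up to twist, as a component of a composition factor of both $\jac_{(s,n_1-s)}\pi_1$ and $\jac_{(n_2-s,s)}\pi_2$. By (Z1) and the geometric lemma, the first occurrence shows that the order of $\sigma$ is at most $b_0r<er$. The second shows that it is a positive multiple of $er$. This is impossible. So a period on $\pi_1\times\pi_2$ is non-zero on $\Pi_0$, and both factors are distinguished.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}(3)]
Here $\nu=1$. So every line consists of a single cuspidal representation $\rho$, and $e(\rho)=\ell$. Let $Z(\mm)$ be even, and let $\mm_\rho$ be the part of $\mm$ on the line of $\rho$. If non-empty, it is determined by the partition $\lambda$ formed by the lengths of its segments. If $\lambda$ has $b$ rows, then
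$$
 \lambda_1+b\le|\lambda|+1\le2n+1\le\ell .
$$
By Lemma \ref{shape} and Proposition \ref{blocks}, $Z(\mm_\rho)=\pi_\lambda$ is distinguished. By (Z2), $Z(\mm)$ is the product of the $Z(\mm_\rho)$, and it is distinguished by Proposition \ref{induction}. The converse is part (1).
\end{proof}

\end{document}
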